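\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,bbm,fullpage,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbbm 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{{p^*}}
\newcommand{\hp}{{\widehat p}}
\newcommand{\hW}{\widehat W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the fluctuation exponent for directed polymers in weak disorder beyond the $L^2$-phase}
\author{Claude}
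\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the directed polymer in weak disorder outside the $L^2$-phase, Junk proved that a centered average of the partition functions over the diffusive scale has size $n^{-\xi+o(1)}$, where $\xi$ is determined by the critical moment exponent. We give a short, self-contained proof. Its main ingredient is an anti-concentration inequality, which holds because the derivative of the average with respect to a single weight has a sign that is determined by the past. The environment is not required to be bounded from above.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}\label{sec:motivation}

A directed polymer is a random walk whose law is tilted by the random weights it collects in space-time. Its normalized partition function $(W_n)_n$ is a positive martingale, and one speaks of \emph{weak disorder} when the limit is positive. In this phase the field of partition functions, indexed by the starting point, homogenizes: its averages over boxes of side $\sqrt n$ become deterministic. This paper is about the size of the error.

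\smallskip If $(W_n)_n$ is bounded in $L^2$, the error is of order $n^{-(d-2)/4}$ and asymptotically Gaussian \cite{CNN,LZ}. In the remainder of the weak disorder phase it is governed by rare sites that carry a large weight, and its exponent was found by Junk \cite{J}. The difficult half of that result is the lower bound, since one has to rule out that the contributions of these sites cancel each other.

\smallskip We show that cancellations can be excluded by one application of the Cauchy--Schwarz inequality. This leads to a proof of the whole theorem that starts from the definition of weak disorder and quotes only classical facts about martingales.

\subsection{Definition of the model}\label{sec:model}

Let $d\geq3$ and let $(\omega_{t,x})_{(t,x)\in\N\times\Z^d}$ be i.i.d.\ real random variables with law $\P$ and finite exponential moments of all orders. Set $\F_n\coloneqq\sigma(\omega_{t,x}:t\leq n)$. For an inverse temperature $\beta\geq0$, we work with the weights
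\[
\zeta_{t,x}\coloneqq e^{\beta\omega_{t,x}-\lambda(\beta)},\qquad\text{where }\lambda(\beta)\coloneqq\log\E[e^{\beta\omega_{1,0}}].
\]
They are positive, with mean one and finite variance $\sigma^2$, and $\zeta$ denotes a generic copy. Let $(X,P^y)$ be the simple random walk started at $y$. For $n\geq 0$, the partition function and its point-to-point version are
\[
W_n\coloneqq E^0\Big[\prod_{t=1}^n\zeta_{t,X_t}\Big],\qquad
\hW_n(x)\coloneqq E^0\Big[\prod_{t=1}^n\zeta_{t,X_t}\1_{X_n=x}\Big].
\]
The martingale $(W_n)_n$ has an almost sure limit $W_\infty$. Weak disorder is the condition
\begin{equation}\label{eq:WD}\tag{WD}
\P(W_\infty>0)=1.
\end{equation}
With $\theta_{t,x}$ the space-time shift of the environment, we put $W^{t,x}_n\coloneqq W_{n-t}\circ\theta_{t,x}$ for $t\leq n\leq\infty$. This variable is independent of $\F_t$. We need two standard consequences of \eqref{eq:WD}, see \cite{CY}. Their proof takes a few lines and is recalled in the appendix.

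\begin{thmx}\label{thmx:wd}
Assume \eqref{eq:WD}. Then
\begin{itemize}
\item[(i)] $W_n\to W_\infty$ in $L^1$;
\item[(ii)] $\rho(a)\coloneqq\P(\inf_nW_n<a)\to0$ as $a\downarrow0$.
\end{itemize}
\end{thmx}

The critical moment exponent and the $L^2$-threshold are
\[
\p=\p(\beta)\coloneqq\sup\Big\{p\geq1:\sup_n\E[W_n^p]<\infty\Big\},\qquad
\beta_{cr}^{L^2}\coloneqq\sup\Big\{\beta\geq0:\sup_n\E[W_n^2]<\infty\Big\}.
\]
By definition, $\beta>\beta_{cr}^{L^2}$ implies $\p\leq2$.

\subsection{Main result and related literature}\label{sec:result}

Throughout, $f\colon\R^d\to\R$ is continuous, compactly supported and not identically zero. It may change sign. The quantity of interest is
\[
\X_n^f\coloneqq n^{-d/2}\sum_{y\in\Z^d}f(y/\sqrt n)\big(W_n^{0,y}-1\big).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:WD} and $\beta>\beta_{cr}^{L^2}$, or more generally \eqref{eq:WD} and $\p\leq2$. Set
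\[
\xi\coloneqq\frac d2-\frac{d+2}{2\p}.
\]
Then, for every $\eps>0$,
\[
\lim_{n\to\infty}\P\Big(n^{-\xi-\eps}\leq|\X_n^f|\leq n^{-\xi+\eps}\Big)=1.
\]
\end{theorem}

\begin{remark}
The statement is known, and our contribution is the proof. For $\beta>\beta_{cr}^{L^2}$ and an environment that is bounded from above, it is \cite[Theorem~1.1]{J}. Junk and Lacoin removed these restrictions in \cite[Corollary~2.17]{JLtail}.
\end{remark}

The existing proof has two parts. First, \cite[Theorem~1.4]{J} bounds $|\X^f_n|$ from above in terms of $\p$, and from below in terms of the threshold $q^*$ for exponential growth of the moments of $W_n$. For the lower bound, favorable sites are produced with the G\"artner--Ellis theorem and the central limit theorem for the polymer. The average is then expanded in the weights at these sites, the terms involving several sites are removed with the FKG inequality and the local limit theorem for the walk, and the Kolmogorov--Rogozin inequality is applied to what remains. The later works \cite{JLtail,JN} quote this bound, and we are not aware of another proof. Second, one shows $\p=q^*$. This is done in \cite{J} by an analysis of the replica overlap. In \cite{JLtail} it is derived from sharp tail estimates for the point-to-line and point-to-point partition functions, which rest on a bound for the overshoot of $(W_n)_n$ above a high level.

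\smallskip None of these results or tools is used below. We do not need to know in advance that $\p>1$ either. As in \cite{J}, a stronger bound follows from the theorem.

\begin{corollary}
If \eqref{eq:WD} holds, then $\p\geq1+\frac2d$.
\end{corollary}

\begin{proof}
We may assume $\p\leq2$. Since $\E|\X_n^f|$ is bounded, Theorem~\ref{thm:main} forces $\xi\geq0$.
\end{proof}

\subsection{Strategy}\label{sec:strategy}

For a bounded function $\phi\colon\Z^d\to\R$ and a site $(t,x)\in\N\times\Z^d$, consider the signed mass that arrives at $(t,x)$ from the initial condition $\phi$,
\[
U^\phi_{t,x}\coloneqq\sum_y\phi(y)E^y\Big[\prod_{s=1}^{t-1}\zeta_{s,X_s}\1_{X_t=x}\Big]
=E^x\Big[\phi(X_t)\prod_{s=1}^{t-1}\zeta_{t-s,X_s}\Big].
\]
The second expression comes from reversing the walk. The variable $U^\phi_{t,x}$ is $\F_{t-1}$-measurable, and it is linear and non-decreasing in $\phi$. Writing $U^1$ for the case $\phi\equiv1$, we have
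\begin{equation}\label{eq:U}
\E[U^\phi_{t,x}]=E^x[\phi(X_t)]\qquad\text{and}\qquad U^1_{t,x}\overset d=W_{t-1}.
\end{equation}
For finitely supported $\phi$, let $S_n^\phi\coloneqq\sum_y\phi(y)W^{0,y}_n$. Thus
\[
\X_n^f=n^{-d/2}\big(S^{\phi_n}_n-S^{\phi_n}_0\big),\qquad\text{where }\phi_n(y)\coloneqq f(y/\sqrt n).
\]
The Markov property of the walk gives
\begin{equation}\label{eq:affine}
S_n^\phi=\sum_xU^\phi_{t,x}\,\zeta_{t,x}\,W^{t,x}_n\qquad\text{for }1\leq t\leq n.
\end{equation}
In particular $S^\phi_t=\sum_xU^\phi_{t,x}\zeta_{t,x}$, and since $S^\phi_{t-1}=\sum_xU^\phi_{t,x}$, we also have
\begin{equation}\label{eq:mart}
S_n^\phi-S_0^\phi=\sum_{t=1}^n\sum_xU^\phi_{t,x}(\zeta_{t,x}-1).
\end{equation}
Only a deterministic finite set of sites contributes to \eqref{eq:mart}. When these sites are listed in order of non-decreasing time, the summands are martingale differences. The upper bound is a direct consequence.

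\smallskip The lower bound is based on \eqref{eq:affine}. It shows that $S^\phi_n$ is an affine function of each single weight $\zeta_{t,x}$, with slope $U^\phi_{t,x}W^{t,x}_n$. The second factor is positive and rarely small. Hence the sign of the slope, and essentially a lower bound on its size, \emph{can be read off from the past}. We deduce in Proposition~\ref{prop:anti} that $S^\phi_n$ cannot concentrate on a scale $o(u)$ if there are many sites with $|U^\phi_{t,x}|\geq u$. We call such sites \emph{exceptional}, following \cite{J}. Their contributions need not be independent, separated in space or of the same sign, so it only remains to count them.

\smallskip For the count we introduce, for $\ell\in\N\cup\{\infty\}$,
\[
\hW^*_\ell\coloneqq\sup\big\{\hW_t(x):0\leq t\leq\ell,\ t<\infty,\ x\in\Z^d\big\},
\]
and the exponent
\begin{equation}\label{eq:hp}
\hp\coloneqq\inf\big\{p>0:\ \P(\hW^*_\infty>A)>A^{-p}\text{ for some }A>1\big\}.
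\end{equation}
Doob's inequality for $(W_n)_n$ gives $\hp\geq1$. A single value of $A$ in \eqref{eq:hp} is enough to produce a point-to-point partition function of size $u$, within time $O(\log u)$ and with probability at least of order $u^{-p}$. As about $n^{1+d/2}$ sites are available, we will find many exceptional ones as soon as $u^{p}$ is polynomially smaller than $n^{1+d/2}$.

\begin{theorem}\label{thm:bounds}
The following bounds hold.
\begin{itemize}
\item[(i)] \textbf{Lower bound}: Assume \eqref{eq:WD} and $\hp<\infty$. For every $\eps>0$,
\[
\lim_{n\to\infty}\sup_{r\in\R}\P\Big(|\X^f_n-r|\leq n^{-\frac d2+\frac{d+2}{2\hp}-\eps}\Big)=0.
\]
\item[(ii)] \textbf{Upper bound}: Let $p\in[1,2]$, with $p=1$ or $p<\p$. There is $C$ such that, for all $n\in\N$,
\[
\E\big[|\X^f_n|^p\big]^{1/p}\leq Cn^{-\frac d2+\frac{d+2}{2p}}.
\]
\end{itemize}
\end{theorem}

The two bounds match because of the next result. It is contained in \cite[Theorem~2.1]{JLtail}, and we give a direct proof.

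\begin{theorem}\label{thm:pp}
If \eqref{eq:WD} holds, then $\hp=\p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:pp} we have $\hp=\p\leq2$, so the lower bound is Theorem~\ref{thm:bounds}(i) with $r=0$. For the upper bound, use Markov's inequality and Theorem~\ref{thm:bounds}(ii), with $p<\p$ close to $\p$ if $\p>1$ and with $p=1$ otherwise.
\end{proof}

\subsection{Limitations and extensions}

Of the moment assumptions on the environment, the proof uses only $\E[\zeta^2]<\infty$. The count of exceptional sites loses a factor $n^{o(1)}$, so we obtain neither the exact order of $\X_n^f$ nor a limit law. For $\p>2$, Theorem~\ref{thm:bounds}(i) remains true but is not sharp, because the fluctuations then come from typical sites.

\subsection{Outline and conventions}

The two parts of Theorem~\ref{thm:bounds} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:pp} is proved in Section~\ref{sec:pp}. The sources of the ideas are indicated where they are used.

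\smallskip We write $|\cdot|$ for the supremum norm on $\R^d$. The constants $c,C>0$ may change from line to line and never depend on $n$. The only estimate we need for the walk is Hoeffding's inequality,
\begin{equation}\label{eq:hoeffding}
P^0(|X_t|\geq r)\leq2d\,e^{-r^2/(2t)}\qquad\text{for }t\in\N,\ r>0.
\end{equation}

\section{Proof of Theorem~\ref{thm:bounds}: Lower bound}\label{sec:lower}

In this section we assume $\hp<\infty$. In particular $\zeta$ is not constant, since otherwise $\hW_\infty^*=1$.

\subsection{Tail bounds}

The following concatenation argument goes back to \cite[Section~4]{J}. It appears in essentially this form in \cite[Section~4.2]{JLcoin}.

\begin{lemma}\label{lem:tail}
For every $p>\hp$ there are $c,C>0$ such that
\[
\P(\hW^*_\ell>u)\geq cu^{-p}\qquad\text{for all }u\geq2\text{ and }\ell\geq C\log u.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hp} and monotone convergence, there are $A>1$ and $T\in\N$ with $\P(\hW^*_T>A)\geq A^{-p}$. On $\{\hW^*_T>A\}$, let $(\tau,Z)$ be the lexicographically first site with $\hW_\tau(Z)>A$. The event $\{(\tau,Z)=(t,x)\}$ belongs to $\F_t$, and
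\[
\hW_{t+s}(x+y)\geq\hW_t(x)\cdot\hW_s(y)\circ\theta_{t,x}.
\]
Summing over $(t,x)$ and using independence, we get
\[
\P\big(\hW^*_{(k+1)T}>A^{k+1}\big)\geq\P\big(\hW^*_T>A\big)\,\P\big(\hW^*_{kT}>A^k\big).
\]
Hence $\P(\hW^*_{kT}>A^k)\geq A^{-kp}$ for all $k\in\N$. Now take $k=\lceil\log_Au\rceil$.
\end{proof}

\subsection{Existence of exceptional sites}

Let
\[
\mathcal N_n^\phi(u)\coloneqq\#\big\{(t,x):1\leq t\leq n,\ |U^\phi_{t,x}|\geq u\big\}.
\]
We look for exceptional sites only at times slightly smaller than $n$. Up to such times the walk has moved a distance $o(\sqrt n)$, so it does not notice that $f$ may change sign.

\begin{proposition}\label{prop:sites}
Assume \eqref{eq:WD} and let $0<\gamma<\frac{d+2}{2\hp}$. Then $\mathcal N_n^{\phi_n}(n^\gamma)\to\infty$ in probability.
\end{proposition}

\begin{proof}
After replacing $f$ by $-f$ if necessary, there are $b,r>0$ and $v\in\R^d$ such that $f\geq b$ on $v+[-2r,2r]^d$. Set $\ell\coloneqq\lceil\log^2n\rceil$ and
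\[
\Lambda_n\coloneqq\big\{(t,x)\in\N\times\Z^d:\ t\leq n/\ell,\ |x-v\sqrt n|\leq r\sqrt n\big\}.
\]

\emph{Step 1: reduction to a flat initial condition.} The function $\psi\coloneqq(b-\phi_n)_+$ is at most $b+\|f\|_\infty$ and vanishes within distance $2r\sqrt n$ of $v\sqrt n$. By \eqref{eq:U} and \eqref{eq:hoeffding}, $\E[U^\psi_z]\leq Ce^{-r^2\ell/2}$ for all $z\in\Lambda_n$. Since $\Lambda_n$ has polynomial size, Markov's inequality shows that $\max_{z\in\Lambda_n}U^\psi_z\leq1$ with probability tending to one. On this event, $\phi_n\geq b-\psi$ gives
\begin{equation}\label{eq:flat}
U^{\phi_n}_z\geq b\,U^1_z-1\qquad\text{for all }z\in\Lambda_n.
\end{equation}

\emph{Step 2: large values of $U^1$.} Choose $\gamma'>\gamma$ and $p>\hp$ with $\gamma'p<1+\frac d2$. In $\Lambda_n$, fix $n^{1+d/2-o(1)}$ disjoint cells of the form
\[
(s,y)+\{0,\dots,\ell+1\}\times\{-\ell-1,\dots,\ell+1\}^d.
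\]
Call such a cell \emph{good} if $\zeta_{s,y}\geq1$ and $\hW^*_\ell\circ\theta_{s,y}>n^{\gamma'}$. This event depends only on the weights in the cell. By Lemma~\ref{lem:tail} and $\P(\zeta\geq1)>0$, it has probability at least $cn^{-\gamma'p}$ for large $n$. The number $G$ of good cells is therefore binomial with mean $m_n\to\infty$, and $G/m_n\to1$ in probability.

Let $G'$ be the number of good cells with $U^1_{s,y}<1/\ell$. The variable $U^1_{s,y}$ is $\F_{s-1}$-measurable, so it is independent of the event that its cell is good. By \eqref{eq:U} and Theorem~\ref{thmx:wd}(ii),
\[
\E[G']\leq\rho(1/\ell)\,m_n=o(m_n).
\]
Hence $G-G'\to\infty$ in probability.

Consider a good cell with $U^1_{s,y}\geq1/\ell$, and pick $|x|\leq t\leq\ell$ with $\hW_t(x)\circ\theta_{s,y}>n^{\gamma'}$. The site $z\coloneqq(s+t+1,y+x+e_1)$ lies in the cell, where $e_1$ is a unit coordinate vector. Keeping only the paths through $(s,y)$ and $(s+t,y+x)$, we obtain
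\[
U^1_z\geq\frac1{2d}\,U^1_{s,y}\,\zeta_{s,y}\cdot\hW_t(x)\circ\theta_{s,y}\geq\frac{n^{\gamma'}}{2d\ell}.
\]
If \eqref{eq:flat} holds and $n$ is large, it follows that $U_z^{\phi_n}\geq n^\gamma$. Thus $\mathcal N_n^{\phi_n}(n^\gamma)\geq G-G'$ with probability tending to one.
\end{proof}

\subsection{Anti-concentration and proof of Theorem~\ref{thm:bounds}(i)}

Since $\zeta$ is not constant, we can fix $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\P(|\zeta-r|\geq\kappa)\geq\kappa\qquad\text{for all }r\in\R.
\end{equation}
The next inequality is the main step. It is valid at every temperature $\beta>0$.

\begin{proposition}\label{prop:anti}
Let $\phi$ be finitely supported, let $n,N\in\N$ and $a,u>0$. For every interval $I\subseteq\R$ of length less than $\kappa au$,
\[
\P(S_n^\phi\in I)\leq\P\big(\mathcal N^\phi_n(u)<N\big)+\rho(a)+\frac{2\sigma}{\kappa^2\sqrt N}.
\]
\end{proposition}

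\begin{proof}
Write $S=S_n^\phi$ and $U=U^\phi$, and list the sites that contribute to \eqref{eq:mart} in a fixed order of non-decreasing time. Set $h_z\coloneqq\operatorname{sign}(U_z)$ if $z$ is one of the first $N$ sites with $|U_z|\geq u$, and $h_z\coloneqq0$ otherwise. Then $h_{t,x}$ is $\F_{t-1}$-measurable and
\begin{equation}\label{eq:count}
\sum_z\1_{h_z\neq0}=\min\{N,\mathcal N_n^\phi(u)\}.
\end{equation}
Let $g$ be the non-decreasing function that equals $-1$ to the left of $I$, $0$ on $I$ and $1$ to the right of $I$. The variables $h_z(\zeta_z-1)$ are martingale differences, hence orthogonal. By the Cauchy--Schwarz inequality and \eqref{eq:count},
\begin{equation}\label{eq:CS}
\sum_z\E\big[h_z(\zeta_z-1)g(S)\big]\leq\E\Big[\Big(\sum_zh_z(\zeta_z-1)\Big)^2\Big]^{1/2}\leq\sigma\sqrt N.
\end{equation}

We now bound each term on the left from below. Fix $z$, let $\zeta'$ be a copy of $\zeta$ that is independent of the environment, and let $S'$ be obtained from $S$ by replacing $\zeta_z$ with $\zeta'$. Since $h_z$ does not depend on $\zeta_z$, exchanging $\zeta_z$ and $\zeta'$ gives
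\[
\E\big[h_z(\zeta_z-1)g(S)\big]=\E\big[h_z(\zeta_z-\zeta')g(S)\big]=\frac12\,\E\big[h_z(\zeta_z-\zeta')\big(g(S)-g(S')\big)\big].
\]
By \eqref{eq:affine},
\[
S-S'=U_zW^z_n(\zeta_z-\zeta')\qquad\text{with }W^z_n>0.
\]
If $h_z\neq0$, then $h_z(\zeta_z-\zeta')$ and $S-S'$ therefore have the same sign, so the integrand in the last expectation is non-negative. It is at least $\kappa$ on the event
\[
\{h_z\neq0,\ S\in I,\ W^z_n\geq a,\ |\zeta_z-\zeta'|\geq\kappa\},
\]
because there $|S-S'|\geq\kappa au$ and hence $S'\notin I$. Integrating over $\zeta'$ with \eqref{eq:kappa}, and then using that $W^z_n$ is independent of $h_z$, we obtain
\begin{align*}
\E\big[h_z(\zeta_z-1)g(S)\big]&\geq\frac{\kappa^2}2\,\P\big(h_z\neq0,\ S\in I,\ W_n^z\geq a\big)\\
&\geq\frac{\kappa^2}2\Big(\P(h_z\neq0,\ S\in I)-\rho(a)\,\P(h_z\neq0)\Big).
\end{align*}
Summing over $z$ and using \eqref{eq:count} and \eqref{eq:CS} yields
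\[
\sigma\sqrt N\geq\frac{\kappa^2N}2\Big(\P\big(S\in I,\ \mathcal N_n^\phi(u)\geq N\big)-\rho(a)\Big),
\]
which implies the claim.
\end{proof}

\begin{remark}
Proposition~\ref{prop:anti} belongs to the family of Littlewood--Offord--Erd\H os inequalities \cite{E}. Versions for non-linear monotone functions, proved with Sperner's theorem, are given in \cite{AGKW} and \cite[Lemma~1]{Bo}. The latter is the closest that we know of, since it allows the size of a derivative to be controlled by one event in the past and one in the future. Inequality \eqref{eq:CS} is the classical argument that bounds the total influence of a monotone Boolean function of $N$ bits by $\sqrt N$, see \cite{GS}, in the adaptive form used for decision trees in \cite{OS}. The point here is that both the coordinates and their directions of monotonicity can be chosen predictably.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(i)]
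Choose $\gamma>0$ with $\frac{d+2}{2\hp}-\eps<\gamma<\frac{d+2}{2\hp}$. The event in the theorem says that $S_n^{\phi_n}$ lies in a deterministic interval of length $2n^{\frac{d+2}{2\hp}-\eps}=o(n^\gamma)$. Fix $a$ and $N$, and apply Proposition~\ref{prop:anti} with $u=n^\gamma$. By Proposition~\ref{prop:sites}, the upper limit of the supremum in the theorem is at most $\rho(a)+2\sigma\kappa^{-2}N^{-1/2}$. Now let $a\downarrow0$ and $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounds}: Upper bound}\label{sec:upper}

We use the inequality of von Bahr and Esseen \cite[Theorem~2]{vBE}: if $D_1,\dots,D_k$ are martingale differences in $L^p$ and $1\leq p\leq2$, then
\begin{equation}\label{eq:vBE}
\E\Big[\Big|\sum_jD_j\Big|^p\Big]\leq2\sum_j\E\big[|D_j|^p\big].
\end{equation}
Moment bounds of this type are applied to polymers in \cite[Lemma~3.1]{JN}, and an interpolation like the one below is used in \cite[Section~1.3]{JLllt}.

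\begin{proof}[Proof of Theorem~\ref{thm:bounds}(ii)]
The case $p=1$ holds because $\E|\X_n^f|$ is bounded. Otherwise, choose $q\in(p,\p)$ and write $p=\alpha+(1-\alpha)q$ with $\alpha\in(0,1)$. Let $U=U^{\phi_n}$, and let $R$ be such that $f$ vanishes outside $[-R,R]^d$. By \eqref{eq:U}, for $t\leq n$,
\begin{align*}
\E\big[|U_{t,x}|^q\big]&\leq\|f\|_\infty^q\sup_m\E[W_m^q]<\infty,\\
\E\big[|U_{t,x}|\big]&\leq\|f\|_\infty P^x\big(|X_t|\leq R\sqrt n\big)\leq Ce^{-|x|^2/(8n)}.
\end{align*}
The last inequality follows from \eqref{eq:hoeffding} if $|x|\geq2R\sqrt n$, and by adjusting $C$ otherwise. H\"older's inequality now gives $\E[|U_{t,x}|^p]\leq Ce^{-\alpha|x|^2/(8n)}$. Applying \eqref{eq:vBE} to \eqref{eq:mart}, we conclude that
\[
n^{dp/2}\,\E\big[|\X_n^f|^p\big]\leq2\,\E\big[|\zeta-1|^p\big]\sum_{t=1}^n\sum_x\E\big[|U_{t,x}|^p\big]\leq Cn^{1+d/2}.\qedhere
\]
\end{proof}

\section{Equality of $\p$ and $\hp$: Proof of Theorem~\ref{thm:pp}}\label{sec:pp}

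In this section we assume \eqref{eq:WD}. We have to show that the partition function is rarely large unless some point-to-point partition function is large as well. The mechanism is that a mass which is spread over many sites is averaged by the future environment, and so is unlikely to grow further. To our knowledge this mechanism is due to \cite{JLtail}, and the use of localization at a high level originates in \cite{J}. We express it as a good-$\lambda$ inequality in the sense of Burkholder and Gundy \cite{BG}.

\smallskip We reveal the environment one site at a time, rather than one time layer at a time. Every upward jump of the resulting martingale is then bounded by a point-to-point partition function. For this reason we need neither an upper bound on $\omega$ nor an overshoot estimate.

\smallskip Let $U\coloneqq U^\phi$ with $\phi=\1_{\{0\}}$, so that
\begin{equation}\label{eq:Upoint}
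U_{t,x}=\frac1{2d}\sum_{y\sim x}\hW_{t-1}(y)\qquad\text{and}\qquad U_{t,x}\zeta_{t,x}=\hW_t(x).
\end{equation}
Enumerate the sites $(t,x)\in\N\times\Z^d$ with $|x|\leq t$ as $z_1,z_2,\dots$, in order of non-decreasing time, and set
\[
\G_k\coloneqq\sigma(\zeta_{z_1},\dots,\zeta_{z_k}),\qquad M_k\coloneqq1+\sum_{j=1}^kU_{z_j}(\zeta_{z_j}-1),\qquad M^*\coloneqq\sup_{k\geq 0}M_k.
\]
Then $(M_k)_k$ is a $(\G_k)_k$-martingale, and by \eqref{eq:mart} it contains $(W_n)_n$ as a subsequence. Hence $M_k=\E[W_\infty|\G_k]$, by Theorem~\ref{thmx:wd}(i).

\begin{lemma}\label{lem:goodlambda}
For every $\eps>0$ there is $\delta\in(0,1)$ such that, for all $u\geq1$,
\[
\P(M^*>3u)\leq\eps\,\P(M^*>u)+\P(\hW^*_\infty>\delta u).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: averaging.} Fix $k\geq1$, let $t$ be the time coordinate of $z_k$, and put $\nu_k(x)\coloneqq\E[\hW_t(x)|\G_k]$. Thus $\nu_k(x)=U_{t,x}\zeta_{t,x}$ if $(t,x)$ is among $z_1,\dots,z_k$, and $\nu_k(x)=U_{t,x}$ if not. Using \eqref{eq:Upoint}, we see that
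\begin{equation}\label{eq:nu}
\sum_x\nu_k(x)=M_k\qquad\text{and}\qquad M_k-M_{k-1}\leq\|\nu_k\|_\infty\leq\hW^*_\infty.
\end{equation}
For $m\in\N$, let $\eps_m\coloneqq\E|W_\infty-W_m|$. Since $W_\infty-W_{t+m}=\sum_x\hW_t(x)(W^{t,x}_\infty-W^{t,x}_{t+m})$ and the differences are independent of $\F_t$,
\[
\E\big[|W_\infty-W_{t+m}|\,\big|\,\G_k\big]\leq\eps_mM_k.
\]
Next, write $W_{t+m}=\sum_x\nu_k(x)Y_x$, where $Y_x\coloneqq W^{t,x}_{t+m}$ if $(t,x)$ is among $z_1,\dots,z_k$, and $Y_x\coloneqq\zeta_{t,x}W^{t,x}_{t+m}$ if not. The family $(Y_x)_x$ is independent of $\G_k$, with $\E[Y_x]=1$ and, by Jensen's inequality, $\E[Y_x^2]\leq\E[\zeta^2]^{m+1}$. Moreover, $Y_x$ and $Y_{x'}$ are independent if $|x-x'|>2m$. With $C_m\coloneqq(4m+1)^d\,\E[\zeta^2]^{m+1}$, it follows that
\[
\E\big[(W_{t+m}-M_k)^2\,\big|\,\G_k\big]\leq\E[\zeta^2]^{m+1}\sum_{|x-x'|\leq2m}\nu_k(x)\nu_k(x')\leq C_mM_k\|\nu_k\|_\infty.
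\]
Combining the two bounds, we get
\begin{equation}\label{eq:avg}
\E\big[|W_\infty-M_k|\,\big|\,\G_k\big]\leq\eps_mM_k+\big(C_mM_k\|\nu_k\|_\infty\big)^{1/2}.
\end{equation}

\emph{Step 2: stopping.} By Theorem~\ref{thmx:wd}(i), we can choose first $m$ and then $\delta\in(0,1)$ such that $2\eps_m+(2C_m\delta)^{1/2}\leq\eps$. Let $\tau\coloneqq\inf\{k:M_k>u\}$, which is at least $1$, and consider the disjoint events
\[
B_k\coloneqq\{\tau=k,\ \|\nu_k\|_\infty\leq\delta u\}\in\G_k.
\]
On $B_k$ we have $M_k\leq u+\delta u\leq2u$, by \eqref{eq:nu}. Doob's maximal inequality and \eqref{eq:avg} therefore give, on $B_k$,
\[
\P(M^*>3u\,|\,\G_k)\leq\P\Big(\sup_{j\geq k}|M_j-M_k|>u\,\Big|\,\G_k\Big)\leq\frac1u\,\E\big[|W_\infty-M_k|\,\big|\,\G_k\big]\leq\eps.
\]
If $M^*>3u$ and $\hW^*_\infty\leq\delta u$, then one of the $B_k$ occurs, again by \eqref{eq:nu}. Since $\sum_k\P(B_k)\leq\P(M^*>u)$, the claim follows.
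\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
To prove $\hp\leq\p$, we may assume $\hp>1$. Let $1<p<\hp$. By \eqref{eq:hp}, $\P(\hW^*_\infty>A)\leq A^{-p}$ for all $A>1$, and trivially also for $A\in(0,1]$. Apply Lemma~\ref{lem:goodlambda} with $\eps=3^{-p}/2$. The function $F(u)\coloneqq u^p\,\P(M^*>u)$ then satisfies
\[
F(3u)\leq\tfrac12F(u)+(3/\delta)^p\qquad\text{for all }u\geq1.
\]
Hence $\sup_{j\geq 0}F(3^j)<\infty$, so that $M^*\in L^q$ for every $q<p$. Since $W_n\leq M^*$, this gives $\p\geq p$, and thus $\p\geq\hp$.

Conversely, let $p>\hp$. Since $\sup_nW_n\geq\hW_\infty^*$, Lemma~\ref{lem:tail} shows that $\sup_nW_n\notin L^p$. As $p>1$, Doob's $L^p$-inequality implies $\p\leq p$.
\end{proof}

\appendix
\section*{Appendix: Proof of Theorem~\ref{thmx:wd}}

Letting $m\to\infty$ in the finite sum $W_m=\sum_x\hW_n(x)W^{n,x}_m$ gives $W_\infty=\sum_x\hW_n(x)W^{n,x}_\infty$. Hence $\E[W_\infty|\F_n]=W_n\,\E[W_\infty]$. By \eqref{eq:WD} and Fatou's lemma, $0<\E[W_\infty]\leq1$. Thus $(W_n)_n$ is a closed martingale, which proves (i). For (ii), note that $(W_n)_n$ is almost surely a positive sequence with a positive limit, so $\inf_nW_n>0$ almost surely. \qed

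\end{document}
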